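\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cat}{cat_{LS}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title{On the square of Iwase's manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30; Secondary 55Q15, 55R25}

\begin{abstract}
Dranishnikov proved that Iwase's 16-dimensional manifold $M_3$ satisfies $\cat(M_3\times M_3)\le 5<2\cat M_3$. We give a short proof which uses neither Ganea fibrations nor higher Hopf invariants. The upper bound comes from a straight-line homotopy in the base of a bundle. With an additional argument the method gives $\cat(M_3\times M_3)=\cat(M_2\times M_3)=4$, where $M_2$ is the other manifold of Iwase.
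\end{abstract}

\maketitle

\section{Introduction}

A subset of a space $X$ is \emph{contractible in $X$} if its inclusion is null-homotopic. The Lusternik-Schnirelmann category $\cat X$ is one less than the least number of such open subsets needed to cover $X$. It is subadditive on products~\cite{F}, but it need not be additive, even when one factor is a sphere. This was discovered by Iwase~\cite{Iw}, who thereby disproved a conjecture of Ganea. Among his later examples~\cite{Iw1},\cite{Iw2} are two closed manifolds $M_2$ and $M_3$ of category 3, both $S^2$-bundles over $S^{14}$.

Dranishnikov used $M_3$ to show that squaring a closed manifold need not double its category.

\begin{thm}[\cite{Dr}]\label{main}
$$\cat(M_3\times M_3)\le 5<2\cat M_3.$$
\end{thm}

The proof in~\cite{Dr}, the only one we know of, constructs a section of a product version of the Ganea fibration over the 28-skeleton of $M_3\times M_3$. The obstructions are identified by means of Iwase's computation of the higher Hopf invariant of the top cell of $M_3$, and the product formulas for Hopf invariants of Iwase~\cite{Iw1} and Harper~\cite{H}.

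In this paper we prove Theorem~\ref{main} directly. We replace the base $S^{14}$ by a homotopy equivalent complex $B=C\cup D^7$, where $C$ is a suspension over which the bundle is trivial. A straight-line homotopy in $D^7\times D^7$ shows that $B\times B$ deforms into $(B\times C)\cup(C\times B)$. The deformation lifts to the total space, and Fox's proof of the product inequality then gives the bound $3+2=5$. About homotopy groups of spheres we use only that the class $\alpha_2(6)\in\pi_{13}(S^6)$ in the definition of $M_3$ is a suspension of odd order. We also give a short proof of Iwase's equality $\cat M_3=3$, for which one nontrivial composition is quoted from Toda's book.

The idea that a null-homotopic join of maps lowers the category of a product is due to Iwase and Harper. They take joins of Hopf invariants, whereas we take the join of a factor of the clutching map with itself. Filtrations of a total space built from those of the base and the fiber were used in~\cite{IMN}.

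The last section, which is not needed for Theorem~\ref{main}, carries the deformation one step further.

\begin{thm}\label{exact}
$$\cat(M_3\times M_3)=\cat(M_2\times M_3)=4.$$
\end{thm}

This gives a negative answer to the question whether $\cat(M_2\times M_3)\ge 5$, raised in~\cite{Dr} in connection with Rudyak's conjecture (see also~\cite{DK}).

\section{Preliminaries}

\subsection{Categorical filtrations}
Let $X$ be a connected finite CW complex. We call a sequence of closed sets $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$, eventually equal to $X$, a \emph{categorical filtration} if each $X_i\setminus X_{i-1}$ is contractible in $X$. For example, if $\cat X\le 1$, there is one with $\ast\in X_0$ and $X_1=X$. Indeed, cover $X$ by open sets $U_0\ni\ast$ and $U_1$ contractible in $X$, and put $X_0=\{\ast\}\cup(X\setminus U_1)$.

The next lemma goes back to Fox~\cite{F}.

\begin{lemma}\label{fox}
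Let $X$ and $X'$ have categorical filtrations.
\begin{enumerate}
\item The sets $P_k=\bigcup_{i+j=k}X_i\times X'_j$ form a categorical filtration of $X\times X'$.
\item If a homotopy equivalence $f:N\to X$ has image in $X_k$, then $\cat N\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $P_k\setminus P_{k-1}$ is the disjoint union of the products $(X_i\setminus X_{i-1})\times(X'_j\setminus X'_{j-1})$ with $i+j=k$. Each product is contractible in $X\times X'$. It is also closed in $P_k\setminus P_{k-1}$, being the intersection of this set with $X_i\times X'_j$. Hence the contractions can be combined.

(2) The set $S=X_i\setminus X_{i-1}$ is closed in the open set $O=X\setminus X_{i-1}$. A contraction of $S$, the inclusion of $O$, and a constant map define a map $(S\times I)\cup(O\times\{0,1\})\to X$. Since $X$ is an ANR, it extends to a neighborhood in $O\times I$. Thus $S$ has an open neighborhood $U_i$ contractible in $X$. The sets $f^{-1}(U_0),\dots,f^{-1}(U_k)$ cover $N$, and they are contractible in $N$ because $f$ has a homotopy inverse.
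\end{proof}

\subsection{Homotopy groups of spheres}
In Toda's notation~\cite{T}, the classes $\alpha_1(3)\in\pi_6(S^3)$ and $\alpha_2(3)\in\pi_{10}(S^3)$ have order 3, and $\alpha_i(n)=\Sigma^{n-3}\alpha_i(3)$. The classes $\eta_n$ are the suspensions of the Hopf map $\eta_2:S^3\to S^2$, and the classes $\epsilon_n$ are the suspensions of the element $\epsilon_3\in\pi_{11}(S^3)$ of order 2. Consider the elements
$$\psi=\alpha_1(3)\circ\alpha_2(6),\qquad \phi=\eta_3\circ\eta_4\circ\epsilon_5$$
of $\pi_{13}(S^3)$. They satisfy $3\psi=0$ and $2\phi=0$.

\begin{lemma}\label{join}
For $\gamma=\alpha_2(6)$, the join $\gamma\ast\gamma:S^{13}\ast S^{13}\to S^6\ast S^6$ is null-homotopic.
\end{lemma}
\begin{proof}
Up to sign the join is the suspension of $\gamma\wedge\gamma$. The latter map commutes with the interchange of factors, which has degree $-1$ on $S^{13}\wedge S^{13}$ and degree $1$ on $S^6\wedge S^6$. Hence $2(\gamma\wedge\gamma)=0$. Also $3(\gamma\wedge\gamma)=(3\gamma)\wedge\gamma=0$.
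\end{proof}

The remaining facts are not used for the upper bound in Theorem~\ref{main}. Toda's computations \cite[Chapters VII and XIII]{T} give
\begin{equation}\label{toda}
\Sigma^2\psi\ne0,\qquad \Sigma^4\psi=0,\qquad \Sigma^6\phi=0;
\end{equation}
they are listed in this form in~\cite[Section 3]{Iw2}. By Serre~\cite{Se}, the suspension $\pi_{15}(S^5)\to\pi_{16}(S^6)$ is injective on odd torsion. Therefore $\Sigma^3\psi$ has order 3.

\section{Iwase's Examples}

The manifolds $M_2$ and $M_3$ are the pull-backs of the $S^2$-bundle $\CP^3\to S^4$ along $\Sigma\phi$ and $\Sigma\psi$ respectively. In particular, $M_3$ is induced by $\Sigma\alpha_2(6)$ from an $S^2$-bundle over $S^7$.

\subsection{Changing the base}\label{base}
Let $\gamma:S^{13}\to S^n$ be a based map, $2\le n\le 12$, and let $M\to S^{14}$ be induced by $\Sigma\gamma$ from an $S^2$-bundle $\xi$ over $S^{n+1}$. Put
$$C=S^n\cup_\gamma e^{14},\qquad B=C\cup_{S^n}D^{n+1}.$$
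Write $S^{14}=D_-\cup D_+$, where $D_\pm$ are copies of the unit ball glued along $S^{13}$. Define $h:S^{14}\to B$ on $D_-$ as the characteristic map of the cell $e^{14}\subset C$, and on $D_+$ by
$$h(tx)=t\gamma(x)\in D^{n+1},\qquad x\in S^{13},\quad 0\le t\le1.$$
The map $h$ induces a homeomorphism $S^{14}/D_+\to B/D^{n+1}$, so it is a homotopy equivalence.

Let $p:E\to B$ be the pull-back of $\xi$ along the quotient map $B\to B/C=S^{n+1}$. It is trivial over $C$, and we write
$$A=p^{-1}(C)=C\times S^2.$$
The composition of $h$ with this quotient map represents $\Sigma\gamma$. Hence $M\cong h^*E$, and $h$ is covered by a homotopy equivalence $\bar h:M\to E$.

\begin{prop}\label{model}
Suppose that $\cat C\le1$. Then there are a finite complex $X\supset A$, a homotopy equivalence $u:E\to X$ which is the identity on $A$, and a categorical filtration of $X$ with
$$C\vee S^2\subset X_1,\qquad A\subset X_2,\qquad X_3=X.$$
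\end{prop}
\begin{proof}
The space $E$ is obtained from $A$ by gluing on $D^{n+1}\times S^2$ along $S^n\times S^2$, that is, by attaching two cells. Deforming the attaching maps to cellular ones, we get $X=A\cup e^{n+1}\cup e^{n+3}$ and $u$. The cell $e^{n+1}$ is now attached to the $n$-skeleton of $A$, which lies in $C\vee S^2$.

Both factors of $A$ have category at most 1. By Lemma~\ref{fox}(1) there is a categorical filtration $A_0\subset A_1\subset A_2=A$ with $C\vee S^2\subset A_1$. Put
$$X_0=A_0,\qquad X_1=A_1,\qquad X_2=A\cup e^{n+1},\qquad X_3=X.$$
Then $X_2\setminus X_1$ is the disjoint union of the relatively closed sets $A\setminus A_1$ and $e^{n+1}$, both contractible in $X$, and $X_3\setminus X_2$ is an open cell.
\end{proof}

\subsection{The category of $M_3$}
Let $d_Y:Y\to Y\wedge Y$ denote the reduced diagonal of a connected CW complex $Y$. If $\cat Y\le2$, then the triple reduced diagonal $(d_Y\wedge1)d_Y$ is null-homotopic~\cite{BH}. We compute this map for $M_3$. Reduced diagonals were used in the same way for $Sp(3)$ in~\cite{FGST}, and the first step below is a weak form of a formula of Boardman and Steer~\cite{BS}.

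\begin{prop}[\cite{Iw1}]\label{three}
$\cat M_3=3$.
\end{prop}
\begin{proof}
Write $M=M_3$. The bundle structure gives $M=Q\cup_\theta e^{16}$ with $Q=S^2\cup_{\eta_2\psi}e^{14}$, so $\cat M\le3$. The bundle projection restricts to the collapse $q:Q\to S^{14}$, and hence $q\theta=0$.

We begin with $d_Q$. By cellular approximation it is homotopic to a composition
$$Q\xrightarrow{\ q\ }S^{14}\xrightarrow{\ \delta\ }S^4\subset Q\wedge Q.$$
Similarly, the cup square in $\CP^2$ shows that $d_{\CP^2}$ is the collapse $\CP^2\to S^4$ followed by the inclusion $j:S^4\to\CP^2\wedge\CP^2$. The natural map $Q\to\CP^2$ is the identity on $S^2$ and induces $\pm\Sigma\psi$ on the quotients by $S^2$. Naturality of the diagonal gives $j\delta q\simeq j(\pm\Sigma\psi)q$. Since $\pi_3(\CP^2\wedge\CP^2)=0$, the Puppe sequence allows us to cancel $q$. As $2\eta_3=0$, there is a map $r:\Sigma\CP^2\to S^3$ of degree 2 on the bottom cell. Suspending twice and composing with $r\wedge r$, we obtain
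$$4\Sigma^2\delta=\pm4\Sigma^3\psi\ne0.$$

Next, deform $d_M$ into the 16-skeleton $L=(Q\wedge S^2)\cup(S^2\wedge Q)$ of $M\wedge M$. On $L$ the map $d_M\wedge1$ is homotopic to $\delta q\wedge1$. Thus the triple reduced diagonal of $M$ is homotopic to
$$M\longrightarrow L\xrightarrow{\ q\wedge1\ }S^{14}\wedge S^2\xrightarrow{\ \Sigma^2\delta\ }S^6\subset T=M\wedge M\wedge M.$$
The composition $c:M\to S^{16}$ of the first two arrows pulls the fundamental class back to the product of generators of $H^{14}(M)$ and $H^2(M)$. By Poincar\'e duality it has degree $\pm1$, so up to orientation it is homotopic to the collapse of $Q$.

Finally, consider the exact sequence
$$[\Sigma Q,T]\xrightarrow{(\Sigma\theta)^*}\pi_{16}(T)\xrightarrow{\ c^*\ }[M,T].$$
Since $\pi_3(T)=0$, every map $\Sigma Q\to T$ factors up to homotopy through $\Sigma q$. As $q\theta=0$, the first arrow is zero. The 17-skeleton of $T$ is $S^6$, so $\pi_{16}(T)=\pi_{16}(S^6)$. Therefore $c^*(\Sigma^2\delta)$ is essential, and $\cat M\ge3$.
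\end{proof}

\section{Category of the product}

We apply Section~\ref{base} to $M=M_3$ with $n=6$ and $\gamma=\alpha_2(6)$. Since $\gamma$ is a suspension, so is $C$, and Proposition~\ref{model} applies.

\begin{lemma}\label{push}
The map $h\times h:S^{14}\times S^{14}\to B\times B$ is homotopic to a map into $Y=(B\times C)\cup(C\times B)$.
\end{lemma}
\begin{proof}
Outside the interior of the ball $D_+\times D_+$ the map already takes values in $Y$. It sends this ball to $D^7\times D^7$, and its restriction
$$\partial(D_+\times D_+)\to\partial(D^7\times D^7)\subset Y$$
is $\gamma\ast\gamma$. By Lemma~\ref{join} the restriction extends to a map $g:D_+\times D_+\to\partial(D^7\times D^7)$. The straight-line homotopy in $D^7\times D^7$ from $h\times h$ to $g$ is stationary on $\partial(D_+\times D_+)$. Extend it by the stationary homotopy outside the ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
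By Lemma~\ref{push} and the homotopy lifting property of $p\times p$, the homotopy equivalence $\bar h\times\bar h:M_3\times M_3\to E\times E$ is homotopic to a map into $(E\times A)\cup(A\times E)$. Composing with $u\times u$, we get a homotopy equivalence $M_3\times M_3\to X\times X$ with image in
$$(X_3\times X_2)\cup(X_2\times X_3)=P_5.$$
Lemma~\ref{fox} gives $\cat(M_3\times M_3)\le5$, and $2\cat M_3=6$ by Proposition~\ref{three}.
\end{proof}

\begin{rem}
The same proof with $n=3$ and $\gamma=\phi$ gives $\cat(M_2\times M_2)\le5$. Indeed, $\phi$ is a suspension, and $\phi\wedge\phi$ factors through $\Sigma^{13}\phi=0$.
\end{rem}

\section{Exact values and the Rudyak Conjecture}

Rudyak's conjecture~\cite{Ru} says that the target of a degree one map of closed oriented manifolds cannot have larger category than the source. It was shown in~\cite{Dr} that the inequality $\cat(M_2\times M_3)\ge5$ would refute it. We now prove Theorem~\ref{exact}, which excludes this inequality.

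In this section we apply Section~\ref{base} with $n=3$. The pair $(M,\gamma)$ is either $(M_2,\phi)$ or $(M_3,\psi)$, and primed letters refer to $(M',\gamma')=(M_3,\psi)$. The first lemma is a form of the observation of Berstein and Hilton~\cite{BH} that $\alpha_1(3)$ is a co-H map.

\begin{lemma}\label{retract}
There is a complex $K=J\cup e^{13}$, with $J=S^2$ or $J=S^2\cup e^4$, such that $\Sigma K$ is homotopy equivalent to $C$ or to $C\vee S^5$. In particular, $\cat C\le1$.
\end{lemma}
\begin{proof}
For $\gamma=\phi$, attach $e^{13}$ to $S^2$ by $\eta_2\circ\eta_3\circ\epsilon_4$.

For $\gamma=\psi$, let $J=S^2\cup_{[\iota_2,\iota_2]}e^4$ be the 5-skeleton of the James model of $\Omega S^3$. Then $\Sigma J\simeq S^3\vee S^5$, the evaluation $\mathrm{ev}:\Sigma J\to S^3$ is a retraction, and $\alpha_1(3)=\mathrm{ev}\circ\Sigma a$ for some $a\in\pi_5(J)$. We have $\pi_6(\Sigma J)=\pi_6(S^3)\oplus\pi_6(S^5)$. The second summand has order 2, so it is annihilated by composition with $\alpha_2(6)$, a suspension of order 3. Thus $\Sigma a\circ\alpha_2(6)$ lies in $\pi_{13}(S^3)$, and applying $\mathrm{ev}$ shows that it equals $\psi$. Attach $e^{13}$ to $J$ by $a\circ\alpha_2(5)$.
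\end{proof}

\begin{lemma}\label{top}
The attaching map of the top cell of $V=\Sigma K\wedge\Sigma K'$ is null-homotopic.
\end{lemma}
\begin{proof}
Let $G$ be the image of the Hurewicz map $\pi_{28}(V)\to H_{28}(V)=\Z$. By the relative Hurewicz theorem it suffices to show that $G=\Z$. Lemma~\ref{retract} provides a map $i:C\wedge C'\to V$ which is an isomorphism on $H_{28}$.

If $m\gamma=0$, there is a map $S^{14}\to C$ of degree $m$ on the top cell. Smash it with $C'$. By~\eqref{toda}, $S^{14}\wedge C'\simeq S^{17}\vee S^{28}$, and so $m\in G$. The same argument with the factors exchanged gives $3\in G$. This settles the case $\gamma=\phi$, where $m=2$.

For $\gamma=\psi$ we have $K=K'$. Let $\tau:V\to V$ interchange the factors, and form $1+\tau$ using a suspension coordinate. This map is zero on $H_6(V)=\pi_6(V)$ and is multiplication by 2 on $H_{28}(V)$. Hence $(1+\tau)i$ factors up to homotopy through
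$$(C\wedge C)/S^6=(S^{17}\vee S^{17})\cup e^{28}.$$
The attaching map here lies in $\pi_{27}(S^{17})\oplus\pi_{27}(S^{17})$, and its components are $\pm\Sigma^{14}\psi=0$. So the top class of this quotient is spherical, and $2\in G$.
\end{proof}

\begin{lemma}\label{push2}
The map $h\times h':S^{14}\times S^{14}\to B\times B'$ is homotopic to a map into $Z=(C\times C')\cup(B\vee B')$.
\end{lemma}
\begin{proof}
We first show that the Whitehead product $w=[h,h']\in\pi_{27}(Z)$ vanishes. Let $\rho:\Sigma K\to C$ be the retraction given by Lemma~\ref{retract}. By Hopf's theorem, as a map to $B\simeq S^{14}$ it is homotopic to $h\circ\Sigma\lambda$, where $\lambda:K\to K/J=S^{13}$ is the suitably oriented collapse. The generalized Whitehead product $[\rho,\rho']$ is zero in $Z$, because $\rho\vee\rho'$ extends to the map $\rho\times\rho'$ into $C\times C'$ (see~\cite{A}). By naturality,
$$w\circ\Sigma(\lambda\wedge\lambda')=0.$$
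Write $\Sigma(K\wedge K')=W\cup_\kappa e^{27}$, so that $\Sigma(\lambda\wedge\lambda')$ is the collapse of $W$. The Puppe sequence shows that $w$ factors through $\Sigma\kappa:S^{27}\to\Sigma W$. This is the attaching map of Lemma~\ref{top}, so $w=0$.

Consequently $h\vee h'$ extends to a map $f:S^{14}\times S^{14}\to Z$. As a map to $B\times B'$, it agrees with $h\times h'$ on the wedge, hence on all homotopy groups. So $f$ is a homotopy equivalence. Precomposing $f$ with its homotopy inverse, we see that the identity of $B\times B'$ is homotopic to a map into $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By Lemma~\ref{retract}, Proposition~\ref{model} applies to $M$ and $M'$. The part of $E\times E'$ over $Z$ is $(A\times A')\cup(E\times S^2)\cup(S^2\times E')$, and $u\times u'$ takes it into
$$(X_2\times X'_2)\cup(X_3\times X'_1)\cup(X_1\times X'_3)=P_4.$$
Lifting the homotopy of Lemma~\ref{push2} and applying Lemma~\ref{fox} as before, we get $\cat(M\times M')\le4$. By Poincar\'e duality, the generators of $H^2$ and $H^{14}$ have nonzero product in each of $M$ and $M'$. The cup-length estimate now gives $\cat(M\times M')\ge4$.
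\end{proof}

\end{document}
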